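\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\addtocounter{section}{-1}

\newcommand{\cl}{\operatorname{cl}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\rest}{{\upharpoonright}}

\begin{document}

\title[Subcompact spaces, $G_\delta$-subspaces and domains]
{Subcompact spaces, $G_\delta$-subspaces and domains:\\
a negative solution of de Groot's heredity problem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct, in {\sf ZFC}, a zero-dimensional subcompact Hausdorff space with a dense
$G_\delta$-subspace that is not subcompact, and not even countably subcompact. This settles
the heredity problem for the completeness property introduced by de Groot in 1963.
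We also identify the class of all $G_\delta$-subspaces of subcompact spaces: they are exactly
the regular spaces that occur as maximal point spaces of continuous domains, that is, of sober
core spaces. The same class consists of the retracts of subcompact spaces, and of the spaces
that become subcompact after multiplication with a Cantor cube.
\end{abstract}

\maketitle

\section{Introduction}

A domain models a space by placing its points on top of an ordered set of approximations.
Directed completeness of the model then turns into a completeness property of the space,
and one would like to express that property in terms of open sets. We begin with the
notions needed to make this precise.

A {\em continuous domain} is a directed complete poset $D$ in which each element $y$ is the
directed join of the elements $a\ll y$ way below it. The sets $\{y: a\ll y\}$ form a base of
the {\em Scott topology}. The spaces so obtained are the sober {\em core spaces}, and $\ll$
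is their interior relation; see Ern\'e \cite{E} for this topological approach to domain theory.
A space is {\em domain representable} if it is homeomorphic to the subspace of all maximal
points of a continuous domain (cf.\ Lawson \cite{L}, Bennett and Lutzer \cite{BL1}).

There is an older completeness property in which the approximations are just open sets.
In this paper, regular spaces are T$_1$. A {\em regular filter base} is a nonempty collection
$\F$ of nonempty open sets such that for $U,V\in\F$ there is a $W\in\F$ with
$\cl W\subseteq U\cap V$. Following de Groot \cite{dG}, a regular space is called
\begin{itemize}
\item[--] {\em subcompact} if it has a base $\B$ such that every regular filter base
contained in $\B$ has nonempty intersection,
\item[--] {\em countably subcompact} if it has a base with that property for countable
regular filter bases.
\end{itemize}
De Groot showed that subcompact spaces are Baire spaces, that subcompactness passes to
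products and to open subspaces, and that a metrizable space is subcompact iff it is
completely metrizable. Now, complete metrizability is inherited by $G_\delta$-subspaces,
and the Baire property by dense ones. This leads to the problem commonly associated
with his name (see \cite{BL3}, \cite{FTY}, \cite{FY}):
\begin{quote}
{\em Is every $G_\delta$-subspace, or at least every dense $G_\delta$-subspace,
of a subcompact space subcompact?}
\end{quote}

Positive answers have been obtained for special ambient spaces, for instance by Fleissner,
Tkachuk and Yengulalp \cite{FTY} for dense $G_\delta$-sets in Cantor cubes, and by van Mill
and Tkachuk \cite{vMT} for $G_\delta$-sets in dyadic compact spaces and for separable
$G_\delta$-sets in arbitrary compact Hausdorff spaces. On the side of domain theory, Bennett
and Lutzer proved that subcompact spaces are domain representable \cite{BL2} and that domain
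representability is inherited by $G_\delta$-subspaces \cite{BL1}; \"Onal and Vural \cite{OV}
proved that it is inherited by retracts. Closest to the present work is the paper \cite{FY}
by Fleissner and Yengulalp. They extended a space due to Debs \cite{D} to a domain
representable space that is not subcompact, because the player aiming at a nonempty
intersection has no stationary winning strategy in the Banach--Mazur game. That method
cannot reach the dense case. In a dense $G_\delta$-subspace of a subcompact space, this
player wins by looking only at the last move and the number of the round, and so has
a stationary winning strategy, by a theorem of Galvin and Telg\'arsky \cite{GT}.

Our main result (Theorem \ref{main}) answers the question in its strong form:
\begin{quote}
{\em There is a zero-dimensional subcompact Hausdorff space with a dense
$G_\delta$-subspace that is not countably subcompact.}
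\end{quote}
The ambient space is not compact; the special case of compact ambient spaces is not our
subject.

In Section \ref{schemes}, we build a compact space $K$ and a dense subspace $Y$.
Section \ref{projections} supplies open projections of $K$ onto metrizable retracts, and
neighborhood bases at the points of $Y$. In Section \ref{negative}, we show that a dense
$G_\delta$-subspace $Y^*$ of $Y$ is not countably subcompact. The idea is as follows.
A base witnessing countable subcompactness would yield many open sets $O$ that are `large'
at some place but contain the closure of no basic set that is large there. From a sequence
of such sets $O_j$ we assemble regions $R_j$ around a new point. All regions lie in $O_j$,
except for a small hole, and there are so many holes that any small neighborhood of the new
point misses one of them, say the $j$-th, while it fills the region $R_j$ densely.
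This contradicts the choice of $O_j$. In Section \ref{extension}, we add ultrafilter points
to $Y$ and obtain a subcompact space in which $Y^*$ is still a dense $G_\delta$-set.

Since the base is not known in advance, all possible arrangements of regions are built into
$K$. To keep them from interfering, we let each point follow its own chain of countable
substructures. This device is borrowed from Todor\v{c}evi\'c's forcing with side conditions
\cite{T}, and our open projections correspond to Mitchell's strongly generic conditions
\cite{M}. No forcing is used, however.

In the last section, we return to domains and show that a regular space is domain
representable iff it is a $G_\delta$-subspace of a subcompact space, iff its product with
some Cantor cube is subcompact (Theorem \ref{models}).

We work in {\sf ZFC}. For continuous domains, see \cite{CLD}, and for stationary sets,
see \cite{J}.

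\section{Levels, schemes and tame conditions}
\label{schemes}

Subsets of a set $I$ are identified with their characteristic functions, so the power set of
$I$ carries the topology of the Cantor cube $2^I$. We first describe the format of the
construction and then carry out the recursion.

We shall define a set $\Gamma$ of {\em nodes}, disjoint from $\omega$. Each node $\gamma$ has
a countable ordinal as its {\em rank}. It comes with a countable set $S_\gamma$, consisting of
$\omega$ and some nodes of smaller rank, and with two collections $G_\gamma\subseteq F_\gamma$
of subsets of $S_\gamma$, where $F_\gamma$ is closed. A {\em level} is a countable set $d$ such
that $\omega\subseteq d\subseteq\omega\cup\Gamma$ and $S_\gamma\subseteq d$ for all nodes
$\gamma\in d$. Every $S_\gamma$ will be a level. Hence,
$$
\gamma\prec\gamma' \ \Leftrightarrow\ \gamma\in S_{\gamma'}
$$
defines a well-founded strict order on $\Gamma$. Our basic compact space is
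$$
K=\{z\subseteq\omega\cup\Gamma : z\cap\Gamma \mbox{ is a chain and }
z\cap S_\gamma\in F_\gamma \mbox{ for all } \gamma\in z\cap\Gamma\}.
$$
A {\em defect} of $z\in K$ is a node $\gamma\in z$ with $z\cap S_\gamma\notin G_\gamma$.
We call $z$ {\em rational} if $z\cap\omega$ is finite, and we put
$$
Y=\{z\in K: z \mbox{ has no defects}\},\qquad Y^*=\{z\in Y: z\mbox{ is not rational}\}.
$$
For each level $d$, the map $z\mapsto z\cap d$ retracts $K$ onto the compact metrizable space
$K_d=\{z\in K:z\subseteq d\}$. The image of $A\subseteq K$ is written
$$
A|d=\{z\cap d: z\in A\}.
$$
The defects of $z\cap d$ are the defects of $z$ that lie in $d$. Note that $K_d$ and
$Y\cap K_d$ depend only on the nodes in $d$, and that $K_\omega$ is the Cantor space.

A {\em condition} is a finite partial function $p$ from $\omega\cup\Gamma$ to $\{0,1\}$ whose
{\em cylinder} $[p]=\{z\in K: z\mbox{ extends }p\}$ is nonempty. We put $p^+=p^{-1}(1)$; the
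nodes in $p^+$ form a chain. We say $p$ is a condition {\em on} the level $d$ if its domain is
contained in $d$. In that case, $z\in[p]$ is equivalent to $z\cap d\in[p]$, and
$[p]|d=[p]\cap K_d$.

There will be two kinds of nodes, {\em markers} and {\em schemes}. Every level $d$ has one
marker $\hat d$, with
$$
S_{\hat d}=d,\qquad G_{\hat d}=F_{\hat d}=K_d.
$$
So a marker is never a defect. Every scheme $\sigma$ will have certain conditions on
$S_\sigma$ as its {\em pieces}. A condition $q$ is {\em tame at} $\sigma$ if
$\sigma\notin q^+$ or $q$ extends a piece of $\sigma$, and it is {\em tame} if it is tame at
all schemes. The union of two tame conditions whose cylinders meet is again tame.

Fix a map $j\mapsto j^-$ from $\omega\setminus\{0\}$ to $\omega$ that satisfies $j^-<j$ and takes
each value infinitely often. Define the {\em depth} $|j|\leq j$ by $|0|=0$ and $|j|=|j^-|+1$.
A {\em scheme} $\sigma$ over a level $e=S_\sigma$ consists of
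\begin{itemize}
\item[--] levels $d_0\subseteq d_1\subseteq\dots$ with union $e$ and with $\hat d_j\in d_{j+1}$,
\item[--] a point $y_\sigma\in Y\cap K_e$, the {\em center}, and tame conditions $t_m$ on $e$
$(m\in\omega)$,
\item[--] tame conditions $c_j$ on $d_j$ $(j\geq 0)$ and $h_j$ on $d_j$ $(j>0)$; the latter are
the {\em holes},
\item[--] sets $P_j$ of tame conditions $p$ on $d_{j+1}$ with $\hat d_j\in p^+$, and elements
$p_{ji}\in P_j$ for $i<j$,
\end{itemize}
subject to the following requirements, where $O_j=\bigcup\,\{[p]:p\in P_j\}$.
\begin{itemize}
\item[(S1)] For each $j$, the sets $[p]|d_j$ with $p\in P_j$ are pairwise disjoint, and the
closure of their union $O_j|d_j$ contains $[c_j]|d_j$.
\item[(S2)] $[c_i]|d_j\subseteq[p_{ji}]|d_j$ for $i<j$, \ $[c_i]\subseteq O_j$ for $i>j$, \ and
$y_\sigma\in O_j$ for all $j$.
\item[(S3)] The sets $[c_j]$ are pairwise disjoint. If $|j|\geq m$ then $[c_j]\subseteq[t_m]$,
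and if $|j|<m$ then $[c_j]\cap[t_m]=\emptyset$.
\item[(S4)] Each neighborhood of $y_\sigma$ in $K_e$ contains $[c_j]|e$ whenever $|j|$ is large
enough. Each point in the closure of $\bigcup_j[c_j]|e$ but outside that union belongs to $Y$.
\item[(S5)] $y_\sigma\cap\omega$ is infinite and differs from $y_\rho\cap\omega$ for all schemes
$\rho\in e$.
\item[(S6)] If $j^-=i$ then $[h_j]$ is contained in $[c_i]$ and meets the {\em region}
$$
\textstyle R_i=K_e\cap[c_i]\cap O_i\cap\bigcap_{k>i}\,([p_{ki}]\cup[h_k]).
$$
Each condition on $e$ whose cylinder meets $R_i$ is extended by some $h_j$ with $j^-=i$.
\end{itemize}
For such a scheme, we put
$$
\textstyle G_\sigma=\{y_\sigma\}\cup\bigcup_i R_i,\qquad F_\sigma=\cl\,\bigcup_i R_i.
$$
The pieces of $\sigma$ are the tame conditions $c_i\cup p$ with $i\in\omega$, $p\in P_i$ and
$[c_i]\cap[p]\neq\emptyset$.

All conditions occurring here are conditions on $e$, so (S1)--(S6) may be read as statements
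about $K_e$ and the nodes in $e$. This makes the following recursion legitimate.
For $\alpha<\omega_1$, the nodes of rank $\alpha$ are all markers of levels and all schemes over
levels whose nodes have rank less than $\alpha$, as far as these markers and schemes have not
occurred before. Let $\Gamma$ be the set of all these nodes. As levels are countable,
$\Gamma$ contains the marker of {\em every} level and {\em every} scheme over it. Moreover,
$|\Gamma|\leq 2^{\aleph_0}$. The inclusion $G_\sigma\subseteq F_\sigma$ is part of the first lemma.

Whenever a scheme is under discussion, the letters $e,d_j,c_j,\dots$ refer to it.

\begin{lemma}
\label{extend}
Let $\sigma$ be a scheme.
\begin{itemize}
\item[{\rm (1)}] Suppose $i<k$, $w\in K_{d_k}\cap[c_i]\cap O_i$, and $w\in[p_{ji}]\cup[h_j]$ for
$i<j<k$. Then $w\in R_i|d_k$.
\item[{\rm (2)}] $R_i|d_i=[c_i]|d_i\cap O_i|d_i$. The set $F_\sigma\cap[c_i]=\cl R_i$ projects onto
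$[c_i]|d_i$, and all its points contain $\hat d_i$.
\item[{\rm (3)}] $y_\sigma\in F_\sigma\cap[t_m]$ for all $m$, and $y_\sigma\notin[c_i]$ for all $i$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Start with $w_k=w$. Given $w_j\in[c_i]|d_j$ with $j\geq k$, use (S2) to find
$w_{j+1}\in[p_{ji}]\cap K_{d_{j+1}}$ with $w_{j+1}\cap d_j=w_j$. The union of all $w_j$ lies in $R_i$.

(2) The first equation follows from (1) with $k=i+1$. By (S3), $F_\sigma\cap[c_i]=\cl R_i$.
By (S1) and compactness, this set projects onto $[c_i]|d_i$. Finally, $R_i\subseteq O_i$ lies in
the closed set of all points containing $\hat d_i$.

(3) The regions are nonempty by (2). Now apply (S3) and (S4).
\end{proof}

For $z\in K$ and a level $d$, let $z^d$ be the set obtained from $z$ by deleting all its defects
outside $d$. In particular, $z^\circ=z^\omega$ is obtained by deleting all defects.

\begin{lemma}
\label{repair}
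Let $z\in K$, let $d$ be a level, and let $q$ be a condition with $z\in[q]$.
\begin{itemize}
\item[{\rm (1)}] If $q$ is tame at a scheme $\sigma\in q^+$ then $\sigma$ is not a defect of $z$.
\item[{\rm (2)}] $z^d\in K$ and $z^\circ\in Y$.
\item[{\rm (3)}] If no member of $q^+\setminus d$ is a defect of $z$ then $z^d\in[q]$. This holds,
in particular, if $q$ is tame at all schemes outside $d$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) For a piece $c_i\cup p$, the set $R_i\cap[c_i\cup p]$ is closed. Hence it equals
$F_\sigma\cap[c_i\cup p]$, and so that set is contained in $G_\sigma$.

(2) For nodes $\gamma\in z\cap d$, we have $z^d\cap S_\gamma=z\cap S_\gamma\in F_\gamma$. We show by
induction along the chain that $z^d\cap S_\gamma\in G_\gamma$ for $\gamma\in z^d\setminus d$.
The induction hypothesis gives $z^d\cap S_\gamma\in K$, which suffices if $\gamma$ is a marker.
If $\gamma$ is a scheme then $z\cap S_\gamma$ is its center or lies in a region $R_i$. The center
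has no defects and so remains unchanged. Membership in $R_i$ is witnessed by tame conditions,
and by (1), $z^d$ still extends them.

(3) is now immediate.
\end{proof}

\section{Open projections and neighborhood bases}
\label{projections}

The next lemma is the reason for requiring the nodes of a point to form a chain.

\begin{lemma}
\label{open}
Let $q$ be a condition.
\begin{itemize}
\item[{\rm (1)}] If $\gamma$ is a node in $q^+$ and $q$ is tame at all schemes $\sigma\succ\gamma$,
then $[q]|S_\gamma$ is open in $F_\gamma$. In particular, if $q$ is tame and $\hat d\in q^+$, then
$[q]|d$ is open in $K_d$.
\item[{\rm (2)}] If $q$ is tame then $[q]|\omega$ is open in $K_\omega$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $d=S_\gamma$ in case (1) and $d=\omega$ in case (2). If $q^+$ contains no node, (2) is clear.
Otherwise, we use induction on the rank of the largest node $\tau$ in $q^+$.
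Let $q_0=q\rest S_\tau$, and observe that
\begin{equation}
\label{top}
w\in F_\tau\cap[q_0]\ \mbox{ implies }\ w\cup\{\tau\}\in[q].
\end{equation}
If $\tau=\gamma$, this gives $[q]|d=F_\gamma\cap[q_0]$. In the remaining cases, let $z\in[q]$.
It suffices to find a condition $q'$ on $S_\tau$ that satisfies the same hypothesis as $q$, with
$z\in[q']$ and $[q']|d\subseteq[q]|d$.

If $\tau$ is a marker, take $q'=q_0$. If $\tau$ is a scheme then $z\cap S_\tau$ lies in one of its
regions $R_i$, by tameness. Choose $k>i$ so that $q_0$ is a condition on $d_k$; then
$d\subseteq d_k$. Let $q'$ be the union of $q_0$, of $c_i$, of a member of $P_i$, and of one of
the conditions $p_{ji}$, $h_j$ for each $j$ with $i<j<k$, all chosen so that $z$ extends them.
For $w\in[q']$, Lemma \ref{extend}\,(1) yields $w'\in R_i$ with $w'\cap d_k=w\cap d_k$.
By (\ref{top}), $w'\cup\{\tau\}\in[q]$, whence $w\cap d\in[q]|d$.
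\end{proof}

\begin{lemma}
\label{dense}
Every condition on a level $d$ extends to a tame condition on $d$. The space $K_d$ has no
isolated points, and the rational points of $Y\cap K_d$ are dense in it. Both $Y^*$ and
$Y\setminus Y^*$ are dense in $K$.
\end{lemma}

\begin{proof}
Let $\sigma$ be the largest scheme at which a condition $q$ on $d$ is not tame. By Lemma
\ref{open}, $[q]|S_\sigma$ is open in $F_\sigma$, so it meets a region. Hence we may add a piece of
$\sigma$ to $q$. As pieces are tame, this lowers the number of schemes at which $q$ is not tame.
That proves the first claim. For tame $q$, the open set $[q]|\omega$ has both finite and
infinite members, and $z\in[q]$ implies $z^\circ\in[q]\cap Y$. The other claims follow.
\end{proof}

A point $y\in Y$ is {\em central for} a scheme $\sigma$ if $\sigma\in y$ and
$y\cap S_\sigma=y_\sigma$. By (S5), a point is central for at most one scheme, and a rational point
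for none. A condition $q$ is {\em central of type} $(\sigma,m)$ if $\sigma\in q^+$, $q$ is tame at
all schemes other than $\sigma$, and
$$
[q]|S_\sigma=F_\sigma\cap[t_m].
$$

\begin{lemma}
\label{local}
If $y\in Y$ is central for $\sigma$ then it has a neighborhood base in $K$ consisting of cylinders
of central conditions of types $(\sigma,m)$, $m\in\omega$. Every noncentral point of $Y$ has a
neighborhood base of cylinders of tame conditions.
\end{lemma}

\begin{proof}
Let $y\in[q]$, where we assume $\sigma\in q^+$ in the first case. For each scheme in $q^+$ for which
$y$ is not central, add to $q$ a piece that is extended by $y$. This settles the second case.
In the first, $[q]|S_\sigma$ is now a neighborhood of $y_\sigma$ in $F_\sigma$, by Lemma \ref{open}.
By (S3) and (S4), it contains $F_\sigma\cap[t_m]=\cl\bigcup_{|j|\geq m}R_j$ for some $m$.
Then $q\cup t_m$ is central of type $(\sigma,m)$, and its cylinder contains $y$.
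\end{proof}

For a scheme $\sigma$, the sets
$$
N_j=[c_j]|d_j\setminus O_j|d_j
$$
are closed and nowhere dense in $K_{d_j}$, by (S1) and Lemma \ref{open}. A central cylinder
of type $(\sigma,m)$ involves all regions of depth at least $m$. Nevertheless, the holes
confine certain defects to the regions of depth exactly $m$.

\begin{lemma}
\label{defect}
Let $q$ be central of type $(\sigma,m)$ and $z\in[q]$. Suppose $z$ has a defect $\rho\neq\sigma$
that belongs to all points of $[q]$. Then there is an $l$ with $|l|=m$, $\hat d_l\in z$ and
$z\cap d_l\in N_l$.
\end{lemma}

\begin{proof}
The nodes $\rho$ and $\sigma$ are comparable. If $\sigma\prec\rho$ then, for the level
$d=S_\sigma\cup\{\sigma\}$, the point $z^d\in[q]$ would omit $\rho$. Hence $\rho\in e=S_\sigma$, and
\begin{equation}
\label{all}
\mbox{every point of }F_\sigma\cap[t_m]\mbox{ contains }\rho.
\end{equation}
Since $z\cap e\in F_\sigma\cap[t_m]$ has a defect, (S3) and (S4) give an $l$ with $|l|\geq m$ and
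$z\cap e\in F_\sigma\cap[c_l]=\cl R_l$. In particular, $\hat d_l\in z$. The point
$z^\circ\cap d_l$ belongs to $[c_l]|d_l=(\cl R_l)|d_l$ and omits $\rho$, so (\ref{all}) forces
$\rho\notin d_l$. Thus, $\rho\in d_{j+1}\setminus d_j$ for some $j\geq l$.

Assume $|j|>m$. Then $i=j^-$ has depth at least $m$. By (S6), there is a $w\in R_i\cap[h_j]$.
Lemma \ref{extend}\,(1), with $k=j+1$, applies to $w\cap d_j$, regarded as a point of
$K_{d_{j+1}}$. It yields a point of $R_i$ omitting $\rho$, contrary to (\ref{all}).
Hence $|j|\leq m$.

Assume $j>l$. As $|j|\leq|l|$, we have $j^-\neq l$, so $[h_j]$ is disjoint from $[c_l]$, and
consequently $z\in[p_{jl}]$. The point $z^{d_j}$ extends $p=p_{jl}\cup\{(\rho,0)\}$. So $p$ is a
tame condition on $d_{j+1}$ with $\hat d_j\in p^+$, and $[p]|d_j$ is a neighborhood of
$z\cap d_j$. Since $z\cap e\in\cl R_l$, there are $w\in R_l$ and $w'\in[p]\cap K_{d_{j+1}}$ with
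$w'\cap d_j=w\cap d_j$. Applying Lemma \ref{extend}\,(1) to $w'$, with $k=j+1$, we get a point of
$R_l$ omitting $\rho$, again contrary to (\ref{all}). Hence $j=l$ and $|l|=m$.

Finally, assume $z\cap d_l\in[p]|d_l$ for some $p\in P_l$. This open set is disjoint from the
projections of the other cylinders forming $O_l$, so $z\cap e\in\cl R_l$ implies $z\in[p]$.
Then $z\cap e\in R_l$, so $\sigma$ is not a defect of $z$, and $z^\circ\in[q]$. But $z^\circ$ omits
$\rho$. This contradiction shows that $z\cap d_l\in N_l$.
\end{proof}

\section{Rich sets and the failure of subcompactness}
\label{negative}

In this section, a {\em pair} is a pair $(d,s)$ consisting of a level $d$ and a point $s\in K_d$.
The levels form a closed unbounded collection of countable subsets of $\omega\cup\Gamma$.
Call a set $\R$ of pairs {\em rich on} a condition $a$ if there are stationarily many levels $d$
such that $a$ is a condition on $d$ and $\{s:(d,s)\in\R\}$ is nonmeager in every nonempty open
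subset of $[a]|d$. The set of all pairs is rich on the empty condition. Richness persists if we
extend $a$, or if we keep only those pairs whose level contains a given countable set.

We use Jech's pressing down lemma \cite[Chapter 8]{J}: a function $g$ with $g(d)\in d$ on a
stationary collection of countable sets is constant on a stationary subcollection. By iteration,
the same holds if each $g(d)$ is a finite sequence in $d$.

\begin{lemma}
\label{rich}
Let $\R$ be rich on $a$, and let $f$ assign to each $(d,s)\in\R$ a condition on $d$. Then $f$ is
constant on a subset of $\R$ that is rich on some tame extension of $a$.
\end{lemma}

\begin{proof}
Let $d$ be one of the levels witnessing richness. There are only countably many conditions on
$d$, so for one of them, $b_d$, the set of all $s\in[a]|d$ with $(d,s)\in\R$ and $f(d,s)=b_d$ is
nonmeager. By Lemma \ref{dense}, there is a tame extension $a_d$ of $a$ on $d$ such that this set
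is nonmeager in every nonempty open subset of $[a_d]|d$. Now press down on $(a_d,b_d)$.
\end{proof}

This provides all the schemes we need.

\begin{lemma}
\label{enough}
Suppose that for each pair $(d,s)$ we are given a condition $v(d,s)$ on $d$ with $s\in[v(d,s)]$,
and a countable set $P(d,s)$ of tame conditions $p$ with $\hat d\in p^+$, such that the sets
$[p]|d$ are pairwise disjoint and their union is a dense subset of $[v(d,s)]|d$.
Then there are a scheme and points $s_j\in[c_j]|d_j$ with $P_j=P(d_j,s_j)$ for all $j$.
\end{lemma}

\begin{proof}
By Lemma \ref{rich}, $v(d,s)$ has a constant value $v$ on a set $\R_\infty$ that is rich on a
tame condition $a_\infty$. As $s\in[v]$ for all $(d,s)\in\R_\infty$, richness implies
$[a_\infty]\subseteq[v]$. All pairs considered below come from this initial set. Say that $(d,s)$
{\em covers} a condition $c$ if $c$ is a condition on $d$ and $[c]|d\subseteq[p]|d$ for some
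$p\in P(d,s)$.

We proceed in steps $j=0,1,2,\dots$. At the beginning of step $j$, we have tame conditions $a_m$
and sets $\R_m$ of pairs, for $m\in\{0,\dots,j-1,\infty\}$, such that
\begin{itemize}
\item[--] the sets $[a_m]$ and the sets $[c_i]$ with $i<j$ are pairwise disjoint,
\item[--] $[a_m]\subseteq[v]$, and $[a_m]\subseteq O_i$ for $i<j$,
\item[--] $\R_m$ is rich on $a_m$, and its members cover all $c_i$ with $i<j$.
\end{itemize}
In the course of the construction, the $a_m$ are extended and the $\R_m$ are shrunk, without
change of notation. By Lemma \ref{dense}, each tame condition can be {\em split}, that is, it has
two tame extensions with disjoint cylinders. Step $j$ has five parts.

(a) Put $t_j=a_\infty$. Split $a_\infty$ into $a_j$ and a new $a_\infty$, and put $\R_j=\R_\infty$.

(b) Split $a_{|j|}$ into $c$ and a new $a_{|j|}$. Let $\R^*$ be the present value of $\R_{|j|}$;
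it is rich on $c$. Treat the indices $m\in\{0,\dots,j,\infty\}$ one after the other, as follows.
Keep in $\R_m$ only the pairs $(d,s)$ for which $c$ is a condition on $d$. Since
$[c]\subseteq[v]$, Lemmas \ref{open} and \ref{dense} show that each of them covers some tame
extension of $c$. By Lemma \ref{rich}, we can shrink $\R_m$ and extend $a_m$ so that one extension
serves for all members of $\R_m$. Replace $c$ by that extension. When all indices are done, put
$c_j=c$, and keep in each $\R_m$ only pairs whose level contains the domain of $c_j$. These pairs
cover $c_j$.

(c) If $j>0$ and $i=j^-$, consider the open set
$$
\textstyle E_j=[c_i]\cap O_i\cap\bigcap_{i<k<j}\,([p_{ki}]\cup[h_k]).
$$
It is nonempty, by finitely many of the extension steps in the proof of Lemma \ref{extend}.
Choose a tame $h_j$ with $[h_j]\subseteq E_j$. If a condition $b$ has been assigned to this step
and $[b]$ meets $E_j$, let $h_j$ extend $b$.

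(d) As $\R^*$ is rich on $c_j$, we can choose $(d_j,s_j)\in\R^*$ with $s_j\in[c_j]$ such that $d_j$
contains the markers $\hat d_i$ for $i<j$ and the domains of the countably many conditions
selected so far, including the members of $P_i$ for $i<j$. Put $P_j=P(d_j,s_j)$. For $i<j$, let
$p_{ji}\in P_j$ witness that $(d_j,s_j)$ covers $c_i$.

(e) Each $a_m$ is a condition on $d_j$ with $[a_m]\subseteq[v]$, so $[a_m]$ meets $O_j$. Extend
$a_m$ to a tame condition whose cylinder lies in $O_j$.

The level $e=\bigcup_j d_j$ is a union of countable sets that become known one after the other.
So the usual bookkeeping lets us arrange three more things. First, for each $i$ and each condition
$b$ on $e$, we assign $b$ to some step $j$ with $j^-=i$. Second, by further extensions in (e), we
put each element of $e$, at some step, into the domains of all $a_m$ then present; it is then in
the domains of all later ones, too. Third, for each $x\subseteq\omega$ that is finite or of the
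form $y_\rho\cap\omega$ for a scheme $\rho\in e$, we achieve $x\notin[a_\infty]|\omega$ at some
step, using Lemma \ref{open}\,(2).

For each $m\in\omega\cup\{\infty\}$, the successive sets $[a_m]|e$ shrink to a single point
$y_m\in K_e$. Each node in $y_m$ lies in the positive part of a tame condition extended by
$y_m$, so $y_m\in Y$. Take $y_\infty$ as the center. Then (S1), (S2), (S3) and (S5) hold by
construction.

As to (S4), $c_j$ extends the value of $a_\infty$ at the beginning of step $|j|$ and the value of
$a_{|j|}$ after part (a) of step $j$. Hence the sets $[c_j]|e$ converge to $y_\infty$ as
$|j|\to\infty$, and to $y_m$ as $j\to\infty$ with $|j|=m$. So the closure of their union adds only
points $y_m$ with $m\in\omega\cup\{\infty\}$.

As to (S6), let $j^-=i$. Every point of $[h_j]|d_j$ lies in $R_i|d_j$, by the proof of Lemma
\ref{extend}\,(1), which uses only (S2). The second half of (S6) follows from the bookkeeping,
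because $R_i\subseteq E_j$.
\end{proof}

\begin{proposition}
\label{not}
Every base of $Y^*$ contains nonempty sets $U_n$ such that $\cl U_{n+1}\subseteq U_n$ for all
$n\in\omega$ and $\bigcap_nU_n=\emptyset$. Thus, $Y^*$ is not countably subcompact.
\end{proposition}

\begin{proof}
Assume $\B$ is a base without such a sequence. Closures of its members are taken in $Y^*$. For
$U\in\B$, choose an open set $\widetilde U$ in $K$ with $\widetilde U\cap Y^*=U$. Since $Y^*$ is
dense, each clopen subset of $K$ containing $U$ contains $\widetilde U$. Call an open set
$O\subseteq K$ {\em large at} a pair $(d,s)$ if the closure of
$\{z\cap d: z\in O,\ \hat d\in z\}$ is a neighborhood of $s$ in $K_d$. We claim:
\begin{itemize}
\item[$(*)$] For each pair $(d,s)$, there is an open set $O(d,s)$, large at $(d,s)$, such that for
no $U\in\B$ with $\cl U\subseteq O(d,s)$ is $\widetilde U$ large at $(d,s)$.
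\end{itemize}
Suppose this fails for $(d,s)$, and let $(V_n)$ be a base of open neighborhoods of $s$ in $K_d$.
The set $W_0=\{z\in K:z\cap d\neq s\}$ is large at $(d,s)$, because $s$ is not isolated. Given a
large $W_n$, we find $U_n\in\B$ with $\cl U_n\subseteq W_n$ and $\widetilde U_n$ large. Then
$W_{n+1}=\{z\in\widetilde U_n:z\cap d\in V_n\}$ is large again. Now $\cl U_{n+1}\subseteq U_n$, and
a common point $z$ of all $U_n$ would satisfy both $z\cap d\neq s$ and $z\cap d=s$. This
contradicts the assumption on $\B$ and proves $(*)$.

Choose a condition $v(d,s)$ on $d$ so that $[v(d,s)]|d$ contains $s$ and lies in the neighborhood
witnessing the largeness of $O(d,s)$. Let $P(d,s)$ be a maximal set of tame conditions $p$ with
$\hat d\in p^+$ and $[p]\subseteq O(d,s)\cap[v(d,s)]$ whose projections $[p]|d$ are pairwise
disjoint. These projections are open, so $P(d,s)$ is countable. By maximality and Lemma
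\ref{dense}, their union is dense in $[v(d,s)]|d$. Let $\sigma$ and the points $s_j$ be given by
Lemma \ref{enough}. Then $O_j\subseteq O(d_j,s_j)$ for all $j$.

The point $y=y_\sigma\cup\{\sigma\}$ belongs to $Y^*$. Pick $U\in\B$ with
$$
y\in U\subseteq\{z\in[t_1]:\sigma\in z\}.
$$
Call an index $i$ {\em full} if $\widetilde U$ meets $[b]$ for every condition $b$ on $e$ such that
$[b]$ meets $R_i$. The map $w\mapsto w\cup\{\sigma\}$ from $F_\sigma$ to $K$ is continuous, so by
(S4), all indices of sufficiently large depth are full. The index $0$ is not full, since $[c_0]$
is disjoint from $[t_1]$. Let $i$ have maximal depth among the indices that are not full. By (S6),
there is a $j$ with $j^-=i$ and $[h_j]\cap\widetilde U=\emptyset$. This $j$ is full.

Every $z\in\cl U$ contains $\sigma$ and has no defects, so $z\cap e\in G_\sigma\setminus[h_j]$.
By (S2) and the definition of the regions, $G_\sigma\setminus[h_j]\subseteq O_j$. Hence
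$\cl U\subseteq O(d_j,s_j)$.

On the other hand, let $b$ be any extension of $c_j$ on $d_j$. By Lemma \ref{extend}\,(2), the
cylinder of $b\cup\{(\hat d_j,1)\}$ meets $R_j$, and so it meets $\widetilde U$. As $[c_j]|d_j$ is
a neighborhood of $s_j$, the set $\widetilde U$ is large at $(d_j,s_j)$. This contradicts $(*)$.
\end{proof}

\section{A subcompact extension}
\label{extension}

The preceding proof exploits the fact that no point of $Y$ containing a scheme lies over one of
its sets $N_j$. We now insert points over the rational part of these sets.

Let $Z$ be the set of all triples $\zeta=(q,j,u)$ such that $q$ is central of some type
$(\sigma,m)$, $|j|\geq m$, and $u$ is a rational point of $N_j\cap Y$. (The type is determined by
$q$, because $\sigma$ is the only scheme at which $q$ is not tame.) Since $|Z|\leq2^{\aleph_0}$,
we can choose infinite sets $A_\zeta\subseteq\omega$, for $\zeta\in Z$, any two of which have
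finite intersection.

Fix $\zeta=(q,j,u)$ and put $r_\zeta=u\cap\omega$. Let $C_n(r_\zeta)$ be the clopen set of all
$z\in K$ for which $n$ is the least number at which $z\cap\omega$ and $r_\zeta$ differ. As $u$ is
not central, it has a neighborhood base in $K_{d_j}$ given by tame conditions on $d_j$ (see the
proof of Lemma \ref{local}). By Lemma \ref{open}\,(2), each of these neighborhoods meets
$C_n(r_\zeta)$ for all large $n$. Moreover, $[q]|d_j$ contains the neighborhood $[c_j]|d_j$ of
$u$, by Lemma \ref{extend}\,(2). So, after removing finitely many elements from $A_\zeta$, we can
choose tame extensions $q_n$ of $q$, for $n\in A_\zeta$, such that
$$
[q_n]\subseteq C_n(r_\zeta)\quad\mbox{and}\quad\mbox{the sets }[q_n]|d_j\mbox{ converge to }u.
$$
Call $z\in K$ a {\em cluster point} for $\zeta$ if each neighborhood of $z$ meets infinitely many
$[q_n]$. Then
\begin{equation}
\label{cluster}
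z\in[q],\qquad z\cap d_j=u,\qquad\mbox{and $\sigma$ is a defect of $z$},
\end{equation}
the last assertion because $G_\sigma\cap[c_j]=R_j\subseteq O_j$, whereas $u\in N_j$. Choose rational
points $y_n\in[q_n]\cap Y$ and a free ultrafilter $\U_\zeta$ on $A_\zeta$. Let $\varphi(\zeta)$ be
the $\U_\zeta$-limit of $(y_n)$ in $K$; it is a cluster point for $\zeta$.

Let $X$ be the disjoint union of $Y$ and $Z$, and extend $\varphi$ to a map $X\to K$ by the
identity on $Y$. A {\em bundle} with {\em apex} $\zeta$ is a set
$$
\textstyle B=\{\zeta\}\cup\bigcup_{n\in A}\varphi^{-1}[p_n],
$$
where $A\in\U_\zeta$ and each $p_n$ is a tame extension of $q_n$ with $y_n\in[p_n]$. We give $X$
the topology generated by the bundles and the preimages of clopen subsets of $K$.

\begin{lemma}
\label{space}
$X$ is a zero-dimensional Hausdorff space, $\varphi$ is continuous, and the bundles with apex
$\zeta$ form a neighborhood base at $\zeta$. At points of $Y$, the preimages of clopen sets form
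neighborhood bases. The space $Y^*$ is a dense $G_\delta$-subspace of $X$.
\end{lemma}

\begin{proof}
Bundles with apex $\zeta$ are closed under finite intersections. If $C$ is a clopen neighborhood
of $\varphi(\zeta)$, then $\varphi^{-1}C$ contains such a bundle, by Lemma \ref{local} applied to
the points $y_n\in C$. Any point of a bundle $B$ other than the apex lies in a set
$\varphi^{-1}[p_n]\subseteq B$. This proves the claims about neighborhood bases. It follows that
$Y$ keeps its topology and is dense in $X$. By Lemma \ref{dense}, $Y^*$ is dense, too. Its
complement is the union of the countably many closed sets
$\{\xi\in X:\varphi(\xi)\cap\omega=r\}$, where $r\subseteq\omega$ is finite.

To see that a bundle $B$ as above is closed, let $\xi\in X\setminus B$. If $\varphi(\xi)$ is outside
the closure of $\bigcup_{n\in A}[p_n]$, a set which contains $\varphi(B)$, then the preimage of a
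clopen set separates $\xi$ from $B$. Otherwise, $\varphi(\xi)$ is a cluster point for $\zeta$. By
(\ref{cluster}), we have $\xi\in Z$ and $r_\xi=r_\zeta$. So any bundle with apex $\xi$ and index
set $A_\xi\setminus A_\zeta$ is disjoint from $B$. Thus, $X$ has a base of clopen sets.
If two distinct points have the same image under $\varphi$, one of them belongs to $Z$, and its
bundles omit the other. Hence $X$ is Hausdorff.
\end{proof}

We shall remove a nowhere dense set from each central cylinder. For a scheme $\sigma$ and
$j\in\omega$, choose a countable set $H_j$ of rational points of $Y\cap[c_j]|d_j$ with
$$
\cl H_j=H_j\cup N_j.
$$
This is possible by Lemma \ref{dense}: in some metric of $K_{d_j}$, take for each $n>0$ finitely
many such points within distance $1/n$ of $N_j$ that approximate every point of $N_j$ up to
$1/n$. Being closed and meager, $\cl H_j$ is nowhere dense. Put
$$
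\textstyle L_{\sigma,m}=\cl\,\bigcup_{|j|=m}\{z\in K:\hat d_j\in z,\ z\cap d_j\in H_j\}.
$$
The $j$-th set in this union is nowhere dense, by Lemmas \ref{open} and \ref{dense}, and lies in
$[c_j]$. So (S3) shows that $L_{\sigma,m}$ is nowhere dense and disjoint from $[t_{m+1}]$.
In particular, it contains no point that is central for $\sigma$. For $q$ central of type
$(\sigma,m)$, we define
$$
W_q=\varphi^{-1}([q]\setminus L_{\sigma,m}).
$$
Since $Y\setminus L_{\sigma,m}$ is dense in $X$, the closure of $W_q$ is $\varphi^{-1}[q]$.

\begin{proposition}
\label{sub}
The space $X$ is subcompact.
\end{proposition}

\begin{proof}
By Lemmas \ref{local} and \ref{space}, a base of $X$ is formed by the sets $\varphi^{-1}[p]$ with
tame $p$, the bundles, and the sets $W_q$ with central $q$. Let $\F$ be a regular filter base of
such sets. Call a subset of $\F$ {\em cofinal} if each member of $\F$ contains one of its members.
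A cofinal subset is a regular filter base with the same intersection, and in any finite partition
of $\F$, one part is cofinal. So we may assume that all members of $\F$ are of the same kind.
We shall use repeatedly that, $Y$ being dense in $K$, inclusions between clopen subsets of $K$ can
be checked on $Y$.

\smallskip
{\em Case 1: the members of $\F$ are sets $\varphi^{-1}[p]$ with tame $p$.}
By compactness, the cylinders have a common point $z$. By Lemma \ref{repair},
$z^\circ\in\bigcap\F$.

\smallskip
{\em Case 2: the members of $\F$ are bundles.}
If the members with some fixed apex are cofinal, that apex lies in $\bigcap\F$. Otherwise, each
$B\in\F$ contains a $B'\in\F$ with a different apex. Write
$$
\textstyle B=\{\zeta\}\cup\bigcup_{n\in A}\varphi^{-1}[p_n],\qquad
B'=\{\zeta'\}\cup\bigcup_{k\in A'}\varphi^{-1}[p'_k],
$$
where $\zeta=(q,j,u)$ and $q$ has type $(\sigma,m)$. There is an $n$ with
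$\varphi(\zeta')\in[p_n]$. All but finitely many $[p'_k]$ then lie in $C_n(r_\zeta)$, and hence in
$[p_n]$. Consider one of the remaining $[p'_k]$. It is contained in $[q]$. For $z\in[p'_k]$,
tameness gives $z^\circ\in[q]$, so $\sigma$ is not a defect of $z$. By (\ref{cluster}), the compact
set $[p'_k]$ contains no cluster point for $\zeta$. So it meets only finitely many of the cylinders
of $B$, and is contained in their union. Altogether, there is a finite union $T_B$ of cylinders of
tame conditions with $B'\subseteq\varphi^{-1}T_B\subseteq B$. The sets $T_B$ have the finite
intersection property. For a common point $z$, we get $z^\circ\in\bigcap\F$.

\smallskip
{\em Case 3: the members of $\F$ are sets $W_q$.}
Note that $W_{q'}\subseteq W_q$ implies $[q']\subseteq[q]$. Suppose first that the members belonging
to some fixed scheme $\sigma$ are cofinal, and discard the others. The nonempty compact sets
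$\{z\in[q]:z\cap S_\sigma=y_\sigma\}$ have a common point $z$. As $\sigma$ is not a defect of $z$,
the point $z^\circ$ lies in all $[q]$. It is central for $\sigma$, so $z^\circ\in\bigcap\F$.

Now suppose that no scheme occurs cofinally, and let $z$ be a common point of all $[q]$ with
$W_q\in\F$. It suffices to show that $z^\circ$ lies in all these $[q]$. For then $z^\circ$ is in
the closure of every member of $\F$, hence in $\bigcap\F$.

Assume $W_{q_0}\in\F$ and $z^\circ\notin[q_0]$. Then some $\rho\in q_0^+$ is a defect of $z$.
Let $\F'$ be the cofinal set of all $W_q\in\F$ such that $W_q\subseteq W_{q_0}$ and the scheme of $q$
is not $\rho$. To each $W_q\in\F'$, where $q$ has type $(\sigma,m)$, Lemma \ref{defect} assigns an
index $l$ and a level $d=d_l$ with
$$
|l|=m,\qquad \hat d\in z,\qquad z\cap d\in N_l.
$$
The nodes in $z$ are well-ordered by $\prec$. Fix $W_q\in\F'$ for which $\hat d$ is least, and then
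choose $W_{q'}\in\F'$ with
\begin{equation}
\label{inside}
\varphi^{-1}[q']=\cl W_{q'}\subseteq W_q.
\end{equation}
We mark all data belonging to $q'$ with a prime. By minimality, $d=d'$ or $\hat d\in d'$. Put
$c=c'_{l'}$ in the first case and $c=c'_{l'}\cup\{(\hat d,1)\}$ in the second. In either case, $c$
is a tame condition on $d'$ with $z\in[c]$, and $[c]|d$ is open in $K_d$. As
$z\cap d\in N_l\subseteq\cl H_l$, there is a $w\in[c]\cap K_{d'}$ with $w\cap d\in H_l$.
Then $u=w^\circ$ is a rational point of $Y\cap[c]\cap K_{d'}$, and $u\cap d=w\cap d\in H_l$, because
the points of $H_l$ have no defects.

We claim that some $\xi\in X$ satisfies $\varphi(\xi)\in[q']$ and $\varphi(\xi)\cap d'=u$.
If $u\in N'_{l'}$, take $\xi=(q',l',u)\in Z$ and use (\ref{cluster}). Otherwise,
$u\in R'_{l'}|d'$ by Lemma \ref{extend}\,(2). As $q'$ is central and $|l'|=m'$, there is an
$x\in[q']$ with $x\cap S_{\sigma'}\in R'_{l'}$ and $x\cap d'=u$. No member of $q'^+$ is a defect of
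$x$, so $\xi=x^\circ$ is as required.

The point $\varphi(\xi)$ contains $\hat d$: by Lemma \ref{extend}\,(2) if $d=d'$, and because
$\hat d\in u$ otherwise. Since also $\varphi(\xi)\cap d\in H_l$ and $|l|=m$, we obtain
$\varphi(\xi)\in L_{\sigma,m}$. Thus, $\xi\in\varphi^{-1}[q']\setminus W_q$, which contradicts
(\ref{inside}).
\end{proof}

Lemma \ref{space} and Propositions \ref{not} and \ref{sub} together give the announced result.

\begin{theorem}
\label{main}
There is a zero-dimensional subcompact Hausdorff space with a dense $G_\delta$-subspace that is
not countably subcompact, and in particular not subcompact.
\end{theorem}

\section{Maximal point spaces of continuous domains}
\label{domains}

Since the class of subcompact spaces is not closed under $G_\delta$-subspaces, one may ask for the
class it generates. Domain theory provides the answer. The implications leading to (1) below are
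known; the point is that they can be reversed.

\begin{theorem}
\label{models}
For a regular space $T$, the following conditions are equivalent:
\begin{itemize}
\item[{\rm (1)}] $T$ is domain representable, that is, the maximal point space of a sober core
space.
\item[{\rm (2)}] $T\times2^\kappa$ is subcompact for some cardinal $\kappa$.
\item[{\rm (3)}] $T$ is a retract of a subcompact space.
\item[{\rm (4)}] $T$ is a closed $G_\delta$-subspace of a subcompact space.
\item[{\rm (5)}] $T$ is a $G_\delta$-subspace of a subcompact space.
\end{itemize}
\end{theorem}

\begin{proof}
(2)$\,\Rightarrow\,$(3) and (4)$\,\Rightarrow\,$(5) are trivial. Each of (3) and (5) implies (1),
because subcompact spaces are domain representable \cite{BL2}, and so are retracts \cite{OV} and
$G_\delta$-subspaces \cite{BL1} of domain representable spaces.

For the other two implications, let $T$ be the maximal point space of a continuous domain $D$.
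The sets $T_a=\{y\in T:a\ll y\}$ form a base of $T$. Put $Q=\{a\in D:T_a\neq\emptyset\}$, and write
$a\sqsubseteq b$ if $a=b$ or $a\ll b$. This relation is transitive, and $a\sqsubseteq b$ implies
$T_b\subseteq T_a$. We need two facts.
\begin{itemize}
\item[(i)] For $y\in T$ and any finite set of elements way below $y$, there is an $a\ll y$ way
above all of them.
\item[(ii)] If $A\subseteq Q$ is directed by $\sqsubseteq$ then
$\bigcap\,\{T_a:a\in A\}\neq\emptyset$.
\end{itemize}
The first is the interpolation property. For the second, if some $a\in A$ is way below no member
of $A$, then $b\sqsubseteq a$ for all $b\in A$, and the intersection is $T_a$. Otherwise, it
contains any maximal point above $\bigvee A$.

(1)$\,\Rightarrow\,$(2): For a finite partial function $f$ from $Q$ to $\{0,1\}$, let
$\langle f\rangle$ be the set of its extensions in $2^Q$. Let $\B$ consist of all sets
$T_a\times\langle f\rangle$ such that $a\in\operatorname{dom}f$, and $b\sqsubseteq a$ for all
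$b\in\operatorname{dom}f$ with $T_a\subseteq T_b$. Consider a neighborhood
$T_c\times\langle g\rest E\rangle$ of a point $(y,g)$, where $E$ is finite and $c\in E$. By (i),
there is an $a\ll y$ way above all $b\in E$ with $b\ll y$. Then
$T_a\times\langle g\rest(E\cup\{a\})\rangle$ is a smaller neighborhood belonging to $\B$.
So $\B$ is a base.

Fix a representation for each member of $\B$. An inclusion
$T_{a'}\times\langle f'\rangle\subseteq T_a\times\langle f\rangle$ between members gives
$a\in\operatorname{dom}f'$ and $T_{a'}\subseteq T_a$, hence $a\sqsubseteq a'$. Thus, for any filter
base in $\B$, the first factors have a common point by (ii), and the second factors by
compactness.

(1)$\,\Rightarrow\,$(4): On the disjoint union $S=T\cup(Q\times\omega)$, consider the singletons of
$Q\times\omega$ and the sets
$$
V(a,n)=T_a\cup\{(b,k)\in Q\times\omega:a\sqsubseteq b,\ k\geq n\}\qquad(a\in Q,\ n\in\omega).
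$$
By (i), they form a base for a T$_1$ topology, in which $T$ is a closed subspace. It is a
$G_\delta$-set, as the sets $Q\times\{k\}$ are closed. If $V(a,n)$ meets $V(a',n')$, then $T_a$
meets $T_{a'}$. Therefore, the closure of $V(a,n)$ is $V(a,n)\cup\cl T_a$. Given $y\in T_a$,
regularity of $T$ and (i) provide an $a'$ with $a\ll a'\ll y$ and $\cl T_{a'}\subseteq T_a$; then
$\cl V(a',n)\subseteq V(a,n)$. So $S$ is regular. A filter base of basic sets that contains a
singleton has nonempty intersection. For any other one, apply (ii), noting that
$V(a',n')\subseteq V(a,n)$ implies $(a',n')\in V(a,n)$ and so $a\sqsubseteq a'$.
\end{proof}

By Theorem \ref{main}, the space $Y^*$ satisfies (5), and hence all five conditions, without being
countably subcompact. As the projection of $Y^*\times2^\kappa$ onto $Y^*$ is open and perfect, we
conclude:

\begin{corollary}
Among regular spaces, neither subcompactness nor countable subcompactness is inherited by dense
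$G_\delta$-subspaces, by closed $G_\delta$-subspaces, by retracts, by factors of products, or by
images under open perfect maps.
\end{corollary}

\end{document}
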